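\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}[1]{\mathcal{A}_{#1}}
\newcommand{\M}[1]{\mathcal{M}_{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\Opr}{\Omega^{\mathrm{pr}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\numberwithin{equation}{section}

\title{The Hyperflex Locus of Plane Quartics from Six Bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine an explicit polynomial in theta constants that vanishes at the period matrix of a smooth plane quartic exactly when a prescribed bitangent is a hyperflex line. The proof needs no equation of the quartic: the contact points are read off from six other bitangents by Riemann--Roch and linear algebra. A theorem of this form is the main result of \cite{Hu}. We show that the polynomial printed there does not have the stated property, and that ours is its repaired version. We also show that our form cuts out exactly the closure of the hyperflex locus in $\A{3}(2)$.
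\end{abstract}

\maketitle

\section{Introduction}

All curves in this paper are complex. A {\em bitangent} of a smooth plane quartic $C$ is a line that cuts on $C$ a divisor of the form $2p+2q$. It is a {\em hyperflex line} if $p=q$. The $28$ bitangents are indexed by the odd theta characteristics, so it makes sense to ask for a modular form that detects when a given one of them is a hyperflex line.

The quartics with a hyperflex form a divisor in $\M{3}$, studied by Vermeulen \cite{Ver83}, whose class was found by Cukierman \cite{Cu89}. In terms of the coefficients of the quartic it is defined by the Cayley--Salmon invariant of degree $60$, see \cite{PS12}. The problem of defining it by theta constants was taken up by Hu \cite{Hu}. His argument, the only one we know, starts from the determinantal equation of the universal quartic found by Dalla Piazza, Fiorentino and Salvati Manni \cite{DPFSM}, expands the determinant, and computes a discriminant on the bitangent.

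As in these two papers, we abbreviate the characteristic $(\ep,\delta)\in\{0,1\}^3\times\{0,1\}^3$ by the two digits $4\ep_1+2\ep_2+\ep_3$ and $4\delta_1+2\delta_2+\delta_3$. Characteristics are added bit by bit modulo $2$, so that for example $32+26=14$. We write $\theta_m$ for the theta constant with characteristic $m$, and put
\begin{align*}
X_1&=\theta_{03}\theta_{04}\theta_{14}\theta_{16}\theta_{20}\theta_{21}\theta_{50}\theta_{57}\theta_{61}\theta_{66}\theta_{73},\\
X_2&=\theta_{02}\theta_{05}\theta_{10}\theta_{14}\theta_{33}\theta_{34}\theta_{42}\theta_{43}\theta_{60}\theta_{67}\theta_{75},\\
X_3&=\theta_{01}\theta_{06}\theta_{21}\theta_{25}\theta_{30}\theta_{37}\theta_{40}\theta_{42}\theta_{52}\theta_{55}\theta_{76}.
\end{align*}

\begin{thm}\label{main}
The function
$$
\Omega:=(X_1+X_2-X_3)^2-4X_1X_2
$$
is a modular form of weight $11$, with a character, for $\Gamma_3(2)$. It vanishes at the period matrix of a smooth plane quartic if and only if the bitangent with characteristic $77$ is a hyperflex line.
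\end{thm}

This is the main theorem of \cite{Hu} with a different polynomial, and the change is necessary: {\em the theorem is false with the polynomial printed there}. (Our comparisons are with the arXiv text of \cite{Hu}.) We prove this in Section~\ref{compare}. We also show there that Hu's expression in Jacobian determinants becomes $\pi^6\Omega$ once two indices are interchanged and one sign is changed.

The proof of Theorem~\ref{main} is given in Section~\ref{hyperflex}. Riemann--Roch places the pair of contact points in two pencils of binary quadratic forms. These pencils have a single common member, which can be written down at sight, and $\Omega$ is its discriminant up to a nonvanishing factor. Jacobi's derivative formula is the only identity among theta constants that we use, and a cyclic symmetry makes it unnecessary to determine its signs. In Section~\ref{closure} we deduce that the zero locus of $\Omega$ in the level two moduli space $\A{3}(2)$ is the closure of the locus of quartics in the theorem. We do not revisit the boundary computations of \cite{Hu}.

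Several ingredients are not ours. The plan of taking a discriminant on the bitangent is Hu's. Lemma~\ref{pencil} is the classical argument with a Steiner complex, see \cite[Ch.~6]{Do12}. The contact form $R$ below is implicit in Riemann's model of the quartic, as presented by Gu\`ardia \cite[\S2]{Gua11}, who also rescales bitangents by Cramer's rule and then applies Jacobi's formula. Our contribution is to obtain $R$ without any model of the curve, and to write its discriminant in terms of azygetic determinants only.

\section{Preliminaries}

\subsection{Theta Functions and Bitangents}

For $\tau$ in the Siegel space $\HH_3$ and $m=(\ep,\delta)$ let
$$
\theta_m(\tau,z)=\sum_{k\in\ZZ^3}\exp\pi i\Big[(k+\tfrac{\ep}{2})^t\tau(k+\tfrac{\ep}{2})+2(k+\tfrac{\ep}{2})^t(z+\tfrac{\delta}{2})\Big].
$$
The parity of $m$ is that of $\ep\cdot\delta$. For even $m$ we write $\theta_m=\theta_m(\tau,0)$. For odd $n$ we write $b_n$ for the gradient of $\theta_n(\tau,z)$ at $z=0$, viewed as a linear form in $z$, and we set $D(n_1,n_2,n_3)=\det(b_{n_1},b_{n_2},b_{n_3})$. We use two standard facts.

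\begin{itemize}
\item[(a)] A point $\tau\in\HH_3$ is the period matrix of a smooth plane quartic if and only if no even theta constant vanishes at $\tau$. It is the period matrix of a smooth hyperelliptic curve if and only if exactly one vanishes. The remaining points correspond to products, and form a locus of codimension two. See \cite{Igu67}.
\item[(b)] Let $\tau$ be the period matrix of a smooth quartic $C$, embedded by its normalized differentials. Then the lines $b_n=0$ are the $28$ bitangents. The form $b_n$ cuts on $C$ a divisor $2\xi_n$, and $\xi_n-\xi_{n'}$ represents the two-torsion point $n+n'$ of the Jacobian. See \cite[Ch.~5, 6]{Do12} and \cite{Gua11}.
\end{itemize}

\subsection{Modular Forms and Jacobi's Formula}

The group $\Gamma_3=\Sp(6,\ZZ)$ acts on the characteristics, preserving parity, and its level two subgroup $\Gamma_3(2)$ acts trivially. If $\gamma\in\Gamma_3$ has lower block row $(c,d)$ and $J=c\tau+d$, then by \cite[Ch.~V]{Igu72}
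\begin{equation}\label{transf}
\theta_{\gamma m}(\gamma\tau)=\zeta_m\det(J)^{1/2}\,\theta_m(\tau),\qquad
b_{\gamma n}(\gamma\tau)=\zeta_n\det(J)^{1/2}\,J\,b_n(\tau),
\end{equation}
where $\zeta_m,\zeta_n$ are eighth roots of unity independent of $\tau$. A modular form of weight $k$ with a character is a holomorphic function satisfying $f(\gamma\tau)=\chi(\gamma)\det(J)^kf(\tau)$ for $\gamma$ in the given group. In odd weight the character cannot be trivial on $\Gamma_3(2)$, because this group contains $-1$.

A triple $m_1,m_2,m_3$ is {\em azygetic} if an odd number of $m_1$, $m_2$, $m_3$, $m_1+m_2+m_3$ are odd, and {\em syzygetic} otherwise. Eight characteristics form a {\em fundamental system} if all their triples are azygetic.

\begin{prop}[Jacobi's derivative formula, due to Frobenius in genus three; \cite{Igu81}]\label{jacobi}
If the odd characteristics $n_1,n_2,n_3$ and the even characteristics $m_1,\dots,m_5$ form a fundamental system, then on $\HH_3$
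$$
D(n_1,n_2,n_3)=\pm\pi^3\,\theta_{m_1}\theta_{m_2}\theta_{m_3}\theta_{m_4}\theta_{m_5}.
$$
\end{prop}

\section{The Hyperflex Locus}\label{hyperflex}

Let $\tau$ be the period matrix of a smooth plane quartic $C$, and let $L$ be the line $b_{77}=0$. The divisor $\xi_{77}$ is a subscheme of length two of $L$, so it is defined on $L$ by a nonzero binary quadratic form $Q$. The line $L$ is a hyperflex line exactly when $Q$ has a double root.

For linear forms $f,g$ put $[f,g]=\det(b_{77},f,g)$. This bracket depends only on the restrictions of $f$ and $g$ to $L$, and vanishes exactly when they are linearly dependent. We normalize discriminants on $L$ by
$$
\disc(a_0s^2+a_1st+a_2t^2)=[s,t]^2(a_1^2-4a_0a_2),
$$
which is independent of the choice of coordinates $s,t$.

We work with the six bitangents
$$
(u_1,u_2,u_3)=(b_{32},b_{51},b_{64}),\qquad (v_1,v_2,v_3)=(b_{45},b_{26},b_{13}).
$$
In this section $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. Define monomials $U_i,V_i,W_i$ by the following table, so that $X_i=U_iV_iW_i$.
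$$
\begin{array}{c|ccc}
i&U_i&V_i&W_i\\ \hline
1&\theta_{04}\theta_{57}\theta_{61}&\theta_{16}\theta_{20}\theta_{73}&\theta_{03}\theta_{14}\theta_{21}\theta_{50}\theta_{66}\\
2&\theta_{02}\theta_{67}\theta_{34}&\theta_{43}\theta_{10}\theta_{75}&\theta_{05}\theta_{42}\theta_{14}\theta_{60}\theta_{33}\\
3&\theta_{01}\theta_{37}\theta_{52}&\theta_{25}\theta_{40}\theta_{76}&\theta_{06}\theta_{21}\theta_{42}\theta_{30}\theta_{55}
\end{array}
$$

\begin{prop}\label{brackets}
We have
$$
[u_j,u_k]=\pm\pi^3\theta_{00}\theta_{70}U_i,\qquad
[v_j,v_k]=\pm\pi^3\theta_{00}\theta_{07}V_i,\qquad
[u_i,v_i]=\pm\pi^3W_i,
$$
where each of the three signs is independent of $i$. In particular, none of these nine brackets vanishes at $\tau$.
\end{prop}

\begin{proof}
For $i=1$ this is Proposition~\ref{jacobi}, applied to the fundamental systems
\begin{gather*}
(77,51,64;\ 00,70,04,57,61),\qquad (77,26,13;\ 00,07,16,20,73),\\
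(77,32,45;\ 03,14,21,50,66).
\end{gather*}
Let $S$ be the matrix that shifts the three coordinates cyclically. It acts on digits by $4\mapsto2\mapsto1\mapsto4$ and $6\mapsto3\mapsto5\mapsto6$, and it fixes $0$ and $7$. It therefore raises the index of $u_i,v_i,U_i,V_i,W_i$ by one, modulo $3$. Reindexing the theta series gives $\theta_{Sm}(S\tau S^t,Sz)=\theta_m(\tau,z)$, and $\det S=1$. Hence the identities for $i=1$ imply those for $i=2,3$ with the same signs. The last assertion follows from (a).
\end{proof}

Put $x_i=[u_j,u_k]\,[v_j,v_k]\,[u_i,v_i]$ and $T=\theta_{00}^2\theta_{07}\theta_{70}$. By the proposition,
\begin{equation}\label{xX}
x_i=\pm\pi^9\,T\,X_i,\quad\text{with a sign independent of } i.
\end{equation}
The geometric content of Theorem~\ref{main} is the following statement.

\begin{thm}\label{det}
The form $Q$ is a nonzero multiple of a form $R$ with
$$
\disc R=(x_1+x_2-x_3)^2-4x_1x_2.
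$$
\end{thm}

Let $P$ be the point of $L$ where $u_1$ vanishes. By Proposition~\ref{brackets}, none of $u_2,u_3,v_1$ vanishes at $P$. So for $j=2,3$ the form $u_1v_j$ vanishes at $P$ while $u_jv_1$ does not, and the two are linearly independent on $L$.

\begin{lem}\label{pencil}
For $j=2,3$, the form $Q$ lies in the pencil spanned on $L$ by $u_1v_j$ and $u_jv_1$.
\end{lem}

\begin{proof}
The characteristics of $u_1$ and $v_j$ have the same sum $\eta$ as those of $u_j$ and $v_1$, namely $\eta=14$ for $j=2$ and $\eta=21$ for $j=3$. The characteristic $77+\eta$, which is $63$ or $56$, is odd. By (b), the line bundle $K_C\otimes\eta$ has sections $\sigma,\sigma'$ with $\sigma^2=u_1v_j$ and $\sigma'^2=u_jv_1$ on $C$, and a section $\rho$ with divisor $\xi_{77}+\xi_{77+\eta}$.

By Riemann--Roch $h^0(K_C\otimes\eta)=2$. The sections $\sigma,\sigma'$ are not proportional, since their squares are not. Hence $\rho=\lambda\sigma-\mu\sigma'$ with $(\lambda,\mu)\ne(0,0)$. The conic $\lambda^2u_1v_j-\mu^2u_jv_1$ restricts on $C$ to $\rho\,(\lambda\sigma+\mu\sigma')$, so it contains the scheme $\xi_{77}$. Its restriction to $L$ is nonzero, and is therefore a nonzero multiple of $Q$.
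\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Rescale the six forms by $\hat u_i=[u_j,u_k]\,u_i$ and $\hat v_i=[v_j,v_k]\,v_i$. Then $x_i=[\hat u_i,\hat v_i]$, and by Cramer's rule $\hat u_1+\hat u_2+\hat u_3=\hat v_1+\hat v_2+\hat v_3=0$ on $L$. Consequently, on $L$,
\begin{equation}\label{R}
R:=\hat u_1\hat v_2-\hat u_2\hat v_1=\hat u_2\hat v_3-\hat u_3\hat v_2=\hat u_3\hat v_1-\hat u_1\hat v_3.
\end{equation}
Thus $R$ lies in both pencils of Lemma~\ref{pencil}, and $R(P)\neq0$. Choose $\kappa$ so that $Q-\kappa R$ vanishes at $P$. This form lies in both pencils, so it is a multiple of $u_1v_2$ and also a multiple of $u_1v_3$. Since $[v_2,v_3]\ne0$, it is zero. Hence $Q=\kappa R$.

To find the discriminant, take the coordinates $s=\hat u_1$, $t=\hat u_2$ on $L$, put $\Delta=[s,t]$, and write $\hat v_1=a_{11}s+a_{12}t$ and $\hat v_2=a_{21}s+a_{22}t$. Then
\begin{gather*}
R=a_{21}s^2+(a_{22}-a_{11})st-a_{12}t^2,\\
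x_1=a_{12}\Delta,\qquad x_2=-a_{21}\Delta,\qquad x_3=(a_{12}+a_{22}-a_{11}-a_{21})\Delta.
\end{gather*}
So $-\Delta R=x_2s^2+(x_1+x_2-x_3)st+x_1t^2$, which gives the stated value of $\disc R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{det} and \eqref{xX} give
\begin{equation}\label{discR}
\disc R=\pi^{18}\,T^2\,\Omega.
\end{equation}
As $T(\tau)\neq0$, the form $Q$ has a double root if and only if $\Omega(\tau)=0$.

Each $x_i$ is a product of three determinants, in which $b_{77}$ occurs three times and each of the six other gradients occurs once. By \eqref{transf}, an element of $\Gamma_3(2)$ multiplies $x_1,x_2,x_3$ by one and the same root of unity times $\det(J)^{15/2}$. Since $T$ has weight $2$, it multiplies $X_1,X_2,X_3$ by a common root of unity times $\det(J)^{11/2}$. Hence $\Omega$ is modular of weight $11$.
\end{proof}

\section{Extension to the Hyperelliptic Locus}\label{closure}

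Let $HF_{77}\subset\A{3}(2)=\Gamma_3(2)\backslash\HH_3$ be the locus of smooth plane quartics for which $b_{77}=0$ is a hyperflex line. To describe its closure we use one more standard fact \cite[Ch.~V, \S6]{Igu72}: two ordered triples of distinct characteristics are conjugate under $\Gamma_3$ if and only if corresponding members have the same parity and the triples are both azygetic or both syzygetic.

\begin{prop}
The form $\Omega$ does not vanish at the period matrix of any smooth hyperelliptic curve. Its zero locus in $\A{3}(2)$ is the closure of $HF_{77}$.
\end{prop}

\begin{proof}
First let $\tau$ be the period matrix of a smooth quartic. Represent $P$ by the cross product $b_{77}\times b_{32}$, so that $f(P)=[u_1,f]$ for every linear form $f$. By \eqref{R} and Proposition~\ref{brackets},
$$
R(P)=-[u_3,u_1][u_1,u_2][v_2,v_3][u_1,v_1]=\pm\pi^{12}\,TM,\qquad M:=\theta_{00}\theta_{70}U_2U_3V_1W_1.
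$$
Together with \eqref{discR} this gives
\begin{equation}\label{intrinsic}
\Omega=\pi^6M^2\,\frac{\disc Q}{Q(P)^2}.
\end{equation}
The factors of $M$ are the sixteen $\theta_m$ with $m$ even and $m+45$ odd, that is, with $(77,32,m)$ azygetic. So the right side of \eqref{intrinsic} involves no choice other than the characteristics $77$ and $32$.

Let $G\subset\Gamma_3$ be the subgroup fixing both of them, and let $\gamma\in G$. Passing from $\tau$ to $\gamma\tau$ acts on linear forms by $J$, and we transport $Q$ accordingly. By \eqref{transf}, the quantities $M^2$, $\disc Q$ and $Q(P)^2$ are multiplied by roots of unity times $\det(J)^{16}$, $\det(J)^3$ and $\det(J)^8$. Hence $\Omega(\gamma\tau)$ is a root of unity times $\det(J)^{11}\Omega(\tau)$. By continuity this holds on all of $\HH_3$.

Now let $\tau$ be hyperelliptic, and let $\theta_m$ be the unique even theta constant vanishing at $\tau$. The triple $(77,32,14)$ is azygetic and the triple $(77,32,42)$ is syzygetic. After moving $\tau$ by an element of $G$, we may thus assume that $m=14$ or $m=42$. In the first case $X_1=X_2=0$ and $\Omega=X_3^2\neq0$. In the second case $X_2=X_3=0$ and $\Omega=X_1^2\ne0$.

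By (a), the zeros of $\Omega$ that do not come from smooth quartics therefore lie in a set of codimension two. The zero locus of $\Omega$ has pure codimension one, so the last assertion follows from Theorem~\ref{main}.
\end{proof}

\section{Comparison with Hu's Formula}\label{compare}

Put
$$
\alpha=U_3V_2=\theta_{01}\theta_{10}\theta_{37}\theta_{43}\theta_{52}\theta_{75},\qquad
\beta=U_2V_3=\theta_{02}\theta_{25}\theta_{34}\theta_{40}\theta_{67}\theta_{76}.
$$
In our notation, the polynomial printed in the main theorem of \cite{Hu} is
$$
\Opr=(A+B)^2-4E,\qquad A=\alpha W_3,\quad B=\beta W_2,\quad E=\alpha\beta\,TU_1V_1.
$$
It is obtained there by applying Jacobi's formula to
\begin{equation}\label{hudet}
\big[\alpha D(77,64,13)+\beta D(77,51,26)\big]^2-4\alpha\beta\,D(77,64,51)\,D(77,13,26).
\end{equation}
The correct expression of this shape differs only inside the square bracket.

\begin{prop}
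On $\HH_3$ we have
$$
\pi^6\Omega=\big[\alpha D(77,64,26)+\beta D(77,13,51)\big]^2-4\alpha\beta\,D(77,64,51)\,D(77,13,26).
$$
\end{prop}

\begin{proof}
It suffices to check this at period matrices of smooth quartics. By the middle expression in \eqref{R} and Proposition~\ref{brackets},
$$
R=\pm\pi^6\,T\,(\alpha\,b_{64}b_{26}-\beta\,b_{51}b_{13}).
$$
Linear forms $f,g,h,l$ on $L$ satisfy $\disc(fg-hl)=([f,g]+[l,h])^2-4[f,h][l,g]$, as one sees by taking $f,h$ as coordinates. Apply this to $(f,g,h,l)=(\alpha b_{64},b_{26},\beta b_{51},b_{13})$ and use \eqref{discR}.
\end{proof}

Up to a misprinted index, $\alpha\,b_{64}b_{26}-\beta\,b_{51}b_{13}$ is also the conic found in \cite{Hu}, so the discrepancy arises in the computation of its discriminant. The triples $(77,64,26)$ and $(77,13,51)$ are syzygetic, and Proposition~\ref{jacobi} does not apply to them. This is why $\Omega$ looks different from $\Opr$ when written in theta constants.

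It remains to show that $\Opr$ is not just another equation for the same locus.

\begin{prop}\label{false}
There is a period matrix $\tau$ of a smooth plane quartic such that $\Opr(\tau)=0$ and $\Opr(\tau')\neq0$, where $\tau'=\tau+\diag(0,0,2)$. The same holds if the sign of $B$ or of $E$ is changed, and hence also for \eqref{hudet}.
\end{prop}

The translation $\tau\mapsto\tau'$ belongs to $\Gamma_3(2)$, and multiplies each function $\theta_m(\tau,z)$ by the constant $i^{\ep_3}$. So $\tau$ and $\tau'$ define the same quartic and the same line $b_{77}=0$. The vanishing of $\Opr$ therefore cannot be equivalent to this line being a hyperflex line.

\begin{proof}
Fix the off-diagonal entries of $\tau$, and let the $q_k=\exp(\pi i\tau_{kk}/4)$ be small. For even $m=(\ep,\delta)$, the theta series shows that $\theta_m/(q_1^{\ep_1}q_2^{\ep_2}q_3^{\ep_3})$ is holomorphic near $q=0$, with constant term
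$$
c_m=\sum_{\nu\in\ZZ^3,\ |\nu_k|=\ep_k}\exp\frac{\pi i}{2}\Big(\nu\cdot\delta+\sum_{k<l}\nu_k\nu_l\tau_{kl}\Big).
$$
The terms for $\nu$ and $-\nu$ are equal, and different pairs $\pm\nu$ give different exponentials. So $c_m$ is not identically zero as a function of $\tau_{12},\tau_{13},\tau_{23}$. Adding up the vectors $\ep$ of the factors, we find that $A$, $B$, $E$ have leading terms
$$
A_0\,q_1^5q_2^4q_3^6,\qquad B_0\,q_1^5q_2^6q_3^4,\qquad E_0\,(q_1q_2q_3)^{10},
$$
where $A_0,B_0,E_0$ are the corresponding products of the $c_m$.

We have $c_m=1$ if $\ep=0$, and $c_m=2$ if $\ep$ has exactly one nonzero entry. Moreover $c_{57}=c_{55}$ and $c_{61}=c_{60}$. Hence
$$
\frac{E_0}{A_0B_0}=\frac{c_{70}\,c_{73}}{4\,c_{30}\,c_{33}}.
$$
Both $c_{70}$ and $c_{73}$ contain $\exp(\pi i\tau_{12}/2)$ with a nonzero coefficient, so the numerator depends on $\tau_{12}$. The denominator does not. We may therefore choose the off-diagonal entries so that all $c_m\ne0$ and $A_0B_0\neq\pm2E_0$.

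Now set $q_1=q_2=t$ and $q_3=wt$. As $t\to0$, locally uniformly in $w\neq0$,
$$
t^{-30}w^{-8}\,\Opr\longrightarrow g(w):=(A_0w^2+B_0)^2-4E_0w^2.
$$
The polynomial $g$ has a root $w_0\neq0$, and $g(iw_0)=4(2E_0-A_0B_0)w_0^2\neq0$. By Hurwitz's theorem, for small $t\neq0$ the function $\Opr$ has a zero $w_t$ with $w_t\to w_0$, and then it does not vanish at $iw_t$. Let $\tau$ correspond to $(t,w_t)$, so that $\tau'$ corresponds to $(t,iw_t)$. For small $t$ we have $\tau\in\HH_3$, and no even theta constant vanishes at $\tau$. By (a), $\tau$ is the period matrix of a smooth plane quartic. The argument is unaffected by changing the sign of $B$ or $E$.
\end{proof}

\end{document}
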